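# Annihilative fractals formed by the drift of drops sinking in Rayleigh–Taylor instability

Claude

*Autonomous unpublished manuscript*

Abstract

We construct and solve a hydrodynamic model of the annihilative fractal of coffee on milk. In Stokes flow, a sinking drop pulls the surface inward by a length $b$ that is independent of its density and is the same at all distances between the drop size and the liquid depth. For $n$ drops per unit area, released successively at independent sites, we prove that the dark area decreases exponentially and has the dimension $D=2-\pi nb^2/4$. We also obtain the exact correlation exponents of the gray-level and binarized patterns. One drop per cell of the fastest Rayleigh–Taylor mode gives the estimate $D=1.84$–$1.93$ for viscosity ratios from 1 to $10^4$, with no fitted parameter. The measured value is $1.88\pm0.06$.

PACS number: 89.75.Kd, 47.53.+n, 47.20.Ma

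Keywords: pattern formation, fractal, Rayleigh–Taylor instability, Darwin drift, Sierpinski carpet

A layer of heavy liquid cannot rest on a light one, and it breaks into sinking plumes and drops. This Rayleigh–Taylor (RT) instability is found in systems ranging from fusion targets to stars [1]. For a viscous layer, linear theory selects a single wavelength [2]. Shimokawa and Ohta, however, found that coffee sinking into milk leaves a surface pattern with a fractal dimension $1.88\pm0.06$ and an exponentially decreasing area [3]. They suggested a rule like that of the Sierpinski carpet and left the construction of a model open. Later experiments related the pattern to the vertical flow, the aspect ratio of the vessel and the viscosity [4, 5]. To our knowledge, the dimension has not been derived from fluid motion. Floating matter is known to collect on fractal attractors of smooth random flows [6, 7], but that theory concerns long times and scales below the smallest eddy. Here, we show that sinking drops strain the surface equally on all scales, and we calculate the resulting pattern.

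We begin with one drop. The milk has viscosity $\mu$, depth $H$, a flat stress-free surface and a no-slip bottom. A drop of radius $a\ll H$, viscosity $\mu/\varepsilon$ and excess weight $F$ sinks at the speed $U$ given by the Hadamard–Rybczynski law $F=2\pi\mu aU(3+2\varepsilon)/(1+\varepsilon)$ [8]. At distances much larger than $a$, it acts as a point force. The time integral of this force is a uniform vertical line force of strength $F/U$. The time integral of the velocity is, to leading order, the permanent displacement called the Darwin drift [9, 10].

Let $w(k,\zeta)$ be the horizontal Fourier transform of the downward drift at depth $\zeta$. The Stokes equations give
$$(\partial_\zeta^2-k^2)^2w=k^2F/\mu U,$$
with $w=\partial_\zeta^2w=0$ at $\zeta=0$ and $w=\partial_\zeta w=0$ at $\zeta=H$. With $\xi=k\zeta$, the solution is
$$w=\frac{F}{\mu Uk^2}\Big(1-\cosh\xi+\frac{\xi}{2}\sinh\xi+c_1\sinh\xi+c_2\,\xi\cosh\xi\Big).$$
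The bottom conditions yield $c_1+c_2=\chi(kH)/2$, where
$$\chi(\kappa)=\frac{(\sinh\kappa-\kappa)^2}{\sinh\kappa\cosh\kappa-\kappa}.$$
The surface convergence is therefore $\partial_\zeta w(k,0)=F\chi/(2\mu Uk)$. Inverting the transform, we find that a surface point at distance $\rho$ moves toward the drop by $bf(\rho/H)$, where
$$b=\frac{F}{4\pi\mu U}=\frac{3+2\varepsilon}{2+2\varepsilon}\,a,\qquad f(x)=\int_0^\infty\chi(\kappa)J_1(\kappa x)\frac{d\kappa}{\kappa}.\tag{1}$$
Since $1-\chi$ decays exponentially, $f$ is smooth and $f(x)=1+O(x)$. Since $\chi/\kappa^3$ is smooth and even, $f$ and $f'$ decay faster than any power. Thus the drift equals $b$ throughout $a\ll\rho\ll H$, and the tangential compression is $b/\rho$. The density and gravity have canceled.

Next, we define the model, taking $H$ as the unit of length. The coffee remaining at the surface is a passive film of thickness $m(\mathbf x)$, initially 1. Drops sink one after another at the points of a homogeneous Poisson process, and $n$ is their accumulated number per unit area. Random drifts were superposed in a similar way in a theory of stirring by swimmers [11]. A drop at $\mathbf z$ changes the film according to
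$$m(\mathbf x)\ \to\ W(\mathbf x-\mathbf z)\;m\big(\mathbf x+\mathbf d(\mathbf x-\mathbf z)\big).\tag{2}$$
Here $\mathbf d$ points to the earlier position of the film, and $W\ge0$ is the area compression multiplied by the fraction that survives.

The detachment of a drop is complicated, so we impose only bounds. Let $\rho=|\mathbf x|$, let $\mathbf t$ be the unit vector normal to $\mathbf x$, and let $M\ge1$ be independent of $b$. We assume that $\mathbf d$ is continuously differentiable, that $|\mathbf d|\le Mb$, and that $\mathbf x\mapsto\mathbf x+\mathbf d(\mathbf x)$ shrinks no distance by more than a factor $M$. The film area carried down by a drop, $A=\int(1-W)\,d\mathbf x$, lies between 0 and $Mb^2$. Finally,
$$|\nabla\mathbf d|+|W-1|\le\frac{Mb}{(\rho+b)(1+\rho)^2},\tag{3}$$
$$\Big|\nabla\mathbf d-\frac b\rho\,\mathbf t\mathbf t^{T}\Big|+\Big|W-1-\frac b\rho\Big|\le M\frac b\rho\Big(\frac b\rho+\rho\Big)\quad(b\le\rho\le1).\tag{4}$$
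These two conditions express Eq. (1). An example is $\mathbf d=bf(\rho)\mathbf x/(\rho+b)$, with $W=0$ for $\rho\le b$ and $W=\det(I+\nabla\mathbf d)$ elsewhere. To avoid infinite products, we cut off $\mathbf d$ and $W-1$ at an arbitrarily large distance, on which none of the estimates depends.

The pattern is binarized by calling a point dark if $m>c$, for any fixed $c>0$. Let $S$ be the probability that a point is dark. The density–density correlation $C(r)$, as used in Ref. [3], is the probability that a point at distance $r$ from a dark point is dark. We put
$$s=2\pi nb^2,\qquad L=\ln(H/b).$$
Throughout, $b/H$ is sufficiently small. Constants denoted by $K$ or implied by $O(\cdot)$ depend only on $M$ and $c$, and in (iii) also on $s$. The sign $\asymp$ means equality within such constant factors. The results are as follows.

(i) *The mean thickness is $\langle m\rangle=e^{-nA}$. There is a rate $\Gamma=L/8+O(1)$, independent of $s$ and $c$, such that*
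$$S\asymp(sL)^{-1/2}e^{-\Gamma s}\qquad\text{for all }s\ge1/L.\tag{5}$$
*Hence, at fixed $s$, a grid of spacing $b$ in a square of side $H$ has on average $(H/b)^{D+o(1)}$ dark points as $b/H\to0$, where*
$$D=2-\frac s8=2-\frac\pi4nb^2.\tag{6}$$

(ii) *For $0\le s\le2$, $1/5\le p,q\le1$ and $Kb\le r\le H$,*
$$g(\mathbf r)\equiv\frac{\langle m(\mathbf r)^pm(\mathbf 0)^q\rangle}{\langle m^p\rangle\langle m^q\rangle}\asymp\Big(\frac Hr\Big)^{\alpha_{pq}(s)},\tag{7}$$
*where $\alpha_{pq}$ solves*
$$\frac{d\alpha}{ds}=\Omega(\alpha)\equiv pq-\Big(\frac{p+q}2-\frac18\Big)\alpha+\frac3{16}\alpha^2,\qquad\alpha(0)=0.\tag{8}$$

(iii) *For $0<s\le2$, $Kb\le r\le H$ and $y=\ln(H/r)/L$,*
$$\ln\frac{C(r)}S=L\,\Phi(y)+O(\sqrt L),\qquad\Phi(y)=\min_{1/4\le p\le1/2}\Big[s\big(p-\tfrac12\big)^2+y\,\alpha_{pp}(s)\Big].\tag{9}$$
*The mean log–log slope of $C(r)$ over this range therefore tends to $-\Phi(1)$, and*
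$$D\le2-\Phi(1)\le D+s^2/128.\tag{10}$$

None of the exponents in Eqs. (6)–(10) depends on the details of detachment.

Let us first prove (i). Follow a surface point backward in time. By Eq. (2), $m$ is the product of the factors $W$ met on the way. The positions of the drops relative to the moving point again form a homogeneous Poisson process, so
$$\langle m^p\rangle=e^{sI(p)},\qquad I(p)=\frac1{2\pi b^2}\int(W^p-1)\,d\mathbf x.$$
For $p=1$, this is $e^{-nA}$. Equations (3) and (4) give $\int(W-1)^2d\mathbf x=2\pi b^2[L+O(1)]$ and $\int|W-1|^3d\mathbf x=O(b^2)$. Expanding $W^p$ about $W=1$, we obtain
$$I(p)=\tfrac12p(p-1)L+O(1)\qquad(1/5\le p\le1).\tag{11}$$
Every octave of distance between $b$ and $H$ contributes equally. Equation (11) is the moment law familiar from lognormal cascades [12], in which the scale invariance is postulated. Here it follows from Eq. (1).

For large $L$, $I$ has an interior minimum $I(p_0)=-\Gamma=-L/8+O(1)$. Following the method of Ref. [13], we reweight the probability by $m^{p_0}/\langle m^{p_0}\rangle$. Then $\ln m$ is a compound Poisson variable with jumps $\ln W$ of intensity $nW^{p_0}d\mathbf x$. Its mean is $sI'(p_0)=0$, its variance is $s[L+O(1)]$, and $n\int W^{p_0}|\ln W|^3d\mathbf x=O(s)$. We divide the process into many equal time slices and apply the Berry–Esseen inequality [14]. The distribution function then differs from the Gaussian one by $O(s/(sL)^{3/2})=O(L^{-1}(sL)^{-1/2})$. Thus every unit interval has probability at most $K(sL)^{-1/2}$, and $(\ln c,\ln c+1]$ has probability at least $(sL)^{-1/2}/K$. Now $Se^{\Gamma s}$ is the reweighted average of $m^{-p_0}\mathbf 1_{m>c}$. Summation over unit intervals proves Eq. (5).

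Next, we prove (ii). The difficulty is that the drops change the separation of two points while they change the thickness. Put $\mathbf r=\mathbf x-\mathbf x'\neq0$ and
$$P=W(\mathbf x-\mathbf z)^p-1,\quad Q=W(\mathbf x'-\mathbf z)^q-1,\quad\boldsymbol\delta=\mathbf d(\mathbf x-\mathbf z)-\mathbf d(\mathbf x'-\mathbf z).$$
Conditioning on the last drop and dividing by the one-point moments gives the exact equation
$$\partial_sg=\mathcal Lg\equiv\frac1{2\pi b^2}\int\big[(1+P)(1+Q)\,g(\mathbf r+\boldsymbol\delta)-(1+P+Q)\,g(\mathbf r)\big]d\mathbf z,\tag{12}$$
with $g=1$ at $s=0$. Let $\psi=1+1/r$ and $R=r+b$. We claim that, uniformly for $r>0$ and $0\le\alpha\le3$,
$$\mathcal L\psi^\alpha=\big[\Omega(\alpha)\ln(1+1/R)+O(1)\big]\psi^\alpha.\tag{13}$$

To see this, write $\mathbf e=\mathbf r/r$ and $\boldsymbol\eta=\boldsymbol\delta/r$. The relative change of $\psi^\alpha$ is
$$V=|\mathbf e+\boldsymbol\eta|^{-\alpha}\Big(\frac{1+r|\mathbf e+\boldsymbol\eta|}{1+r}\Big)^\alpha-1.$$
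Since $|\boldsymbol\eta|\le M$ and $|\mathbf e+\boldsymbol\eta|\ge1/M$, we have $V=\mathbf v\cdot\boldsymbol\eta+O(|\boldsymbol\eta|^2)$, with a bounded vector $\mathbf v$ independent of $\mathbf z$. For $r\le1$, moreover, $\mathbf v=-\alpha\mathbf e+O(r)$ and
$$V-\mathbf v\cdot\boldsymbol\eta=-\frac\alpha2|\boldsymbol\eta|^2+\frac{\alpha(\alpha+2)}2(\mathbf e\cdot\boldsymbol\eta)^2+O(|\boldsymbol\eta|^3+r|\boldsymbol\eta|^2).$$
Translation invariance gives $\int\boldsymbol\eta\,d\mathbf z=0$. Therefore $\mathcal L\psi^\alpha/\psi^\alpha=(2\pi b^2)^{-1}\int J\,d\mathbf z$, where
$$J=PQ+(P+Q+PQ)V+V-\mathbf v\cdot\boldsymbol\eta=O\big(|PQ|+(|P|+|Q|)|\boldsymbol\eta|+|\boldsymbol\eta|^2\big).$$

We divide the plane into three regions according to $\rho=|\mathbf x-\mathbf z|$. In the region $\rho\le2R$, we use $|\boldsymbol\eta|\le\min(M,2Mb/r)\le3Mb/R$. One of the two points is at least $r/2$ from $\mathbf z$, so Eq. (3) gives $\min(|P|,|Q|)\le Kb/R$. Hence $|J|\le K(b/R)(|P|+|Q|+b/R)$, and this region contributes $O(b^2)$. In the region $\rho\ge\max(2R,1/2)$, Eq. (3) gives $J=O(b^2/\rho^6)$, which also contributes $O(b^2)$. This proves Eq. (13) for $R\ge1/4$.

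For $R<1/4$, the annulus $2R<\rho<1/2$ remains. There Eq. (4) gives
$$P=p\,\frac b\rho,\qquad Q=q\,\frac b\rho,\qquad\boldsymbol\eta=\frac b\rho(\mathbf t\cdot\mathbf e)\,\mathbf t,$$
each with an error $O((b/\rho)(R/\rho+\rho))$. With $\cos\theta=\mathbf t\cdot\mathbf e$,
$$J=\frac{b^2}{\rho^2}\Big[pq-\alpha\Big(p+q+\frac12\Big)\cos^2\theta+\frac{\alpha(\alpha+2)}2\cos^4\theta+O\Big(\frac R\rho+\rho\Big)\Big].$$
The angular averages of $\cos^2\theta$ and $\cos^4\theta$ are $1/2$ and $3/8$. The annulus thus contributes $2\pi b^2[\Omega(\alpha)\ln(1/4R)+O(1)]$, which proves Eq. (13).

We now compare $g$ with powers of $\psi$. Let $\bar p=(p+q)/2$. By concavity, $\bar p-1/8-3\bar p^2/4\ge9/200$ on $[1/5,1]$. Since $9/200>(3/8)(1/5)$, the function $\Omega$ decreases on $[0,2\bar p^2+1/5]$. The solution of Eq. (8) therefore satisfies, for $s\le2$,
$$0\le\alpha\le pqs,\qquad\Omega(\alpha)>0,\qquad\Omega'(\alpha)<0,\qquad\Omega(\alpha+\tfrac15)\le\Omega(\alpha).\tag{14}$$
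Define
$$g_+=e^{K_0s}\psi^{\alpha(s)},\qquad g_-=e^{-K_0s}\psi^{\alpha(s)}-e^{K_0s}b^{1/5}\psi^{\alpha(s)+1/5}.$$
We have $\ln(1+1/R)\le\ln\psi$ everywhere, and the difference is at most $\ln2$ for $r\ge b$. For a large constant $K_0$, Eqs. (13) and (14) then give $\partial_sg_+\ge\mathcal Lg_+$ for all $r$, and $\partial_sg_-\le\mathcal Lg_-$ for $r\ge b$. For $r\le b$, we have $g_-\le0\le g$.

Let $u$ be either $g-g_+$ or $g_--g$. It is bounded above, is initially nonpositive, and satisfies $\partial_su\le\mathcal Lu$ wherever $u>0$. In Eq. (12), the coefficients are bounded, $(1+P)(1+Q)\ge0$, and the integrand vanishes outside a set of bounded area. At points where $u>0$, $\mathcal Lu$ is therefore at most a fixed multiple of $\sup u$. Gronwall's inequality gives $u\le0$, that is, $g_-\le g\le g_+$. For $r\ge Kb$, the second term of $g_-$ is at most half of the first. This proves Eq. (7).

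Let us turn to the binarized correlation (iii). Equations (7) and (11) give
$$\ln\langle m(\mathbf r)^pm(\mathbf 0)^q\rangle=L\Lambda(p,q)+O(1),\qquad\Lambda=\frac s2\,[p(p-1)+q(q-1)]+y\,\alpha_{pq}(s).\tag{15}$$
The function $\Lambda$ is symmetric, and it is smooth uniformly in $0\le y\le1$. The first and second $p$-derivatives $\alpha_1,\alpha_2$ of $\alpha_{pp}$ vanish at $s=0$ and obey
$$\frac{d\alpha_1}{ds}=2p-\alpha+\Omega'\alpha_1,\qquad\frac{d\alpha_2}{ds}=2-2\alpha_1+\frac38\alpha_1^2+\Omega'\alpha_2.$$
Here $0\le2p-\alpha\le2p$, $2-2\alpha_1+3\alpha_1^2/8\ge-2/3$ and $\Omega'<0$. Hence $0\le\alpha_1\le2ps$ and $\alpha_2\ge-2s/3$. It follows that $\Lambda(p,p)$ has second derivative at least $4s/3$. Its first derivative, $s(2p-1)+y\alpha_1$, vanishes at a point $p_*\in[1/4,1/2]$. The minimum is $\Lambda_*=\Phi(y)-s/4$.

The probability that both points are dark is $SC(r)$, and Markov's inequality bounds it by $e^{L\Lambda_*+O(1)}$. For the lower bound, we reweight by $m(\mathbf r)^pm(\mathbf 0)^p$ with $p=p_*+B/\sqrt L$, where $B$ is a constant. Put $E=L\,\partial_p\Lambda(p,q)|_{q=p}$, so that $(2sB/3)\sqrt L\le E\le KB\sqrt L$. By Eq. (15), the reweighted averages of $\exp[\pm(\ln m-E)/\sqrt L]$ at either point are bounded independently of $B$ for large $L$. Thus both values of $\ln m$ lie within $K_1\sqrt L$ of $E$ with probability at least $1/2$, where $K_1$ is independent of $B$. We choose $2sB/3=K_1+1$. On this event, both values lie between $\sqrt L$ and $K\sqrt L$, so both points are dark. Removing the weight gives $SC(r)\ge e^{L\Lambda_*-O(\sqrt L)}$. Division by $S^2$, using Eq. (5), proves Eq. (9).

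Taking $p=1/4$ in Eq. (9) and using Eq. (14) gives $\Phi(1)\le s/8$. Conversely, Eqs. (8) and (14) give $\alpha_{pp}\ge p^2s-p^2(p-1/8)s^2/2$. Write $p=1/4+x$ with $0\le x\le1/4$. Then $p^2(p-1/8)\le1/128+x/8+x^2$, and the bracket in Eq. (9) at $y=1$ is at least
$$s\Big(\frac18-\frac s{256}-\frac{sx}{16}+x^2\Big)\ge s\Big(\frac18-\frac s{256}-\frac{s^2}{1024}\Big)\ge\frac s8-\frac{s^2}{128}.$$
This proves Eq. (10) and completes the proof of (i)–(iii).

Next, we estimate $s$ for RT instability. This step is a physical estimate and is separate from the proofs. For a layer of thickness $h$ between a stress-free boundary and a deep liquid, the growth rate at wavelength $\lambda$ is proportional to [2]
$$\frac1X\;\frac{\cosh X-1+\varepsilon(\sinh X-X)}{\sinh X+X+2\varepsilon\cosh X+\varepsilon^2(\sinh X-X)},\qquad X=\frac{4\pi h}\lambda.$$
The maximum is at $e^X=1+X+X^2$ for $\varepsilon=1$, and at $X\simeq(180\varepsilon)^{1/5}$ for $\varepsilon\ll1$. We let each drop collect one square cell of this fastest mode, so that $A=\lambda^2$ and $4\pi a^3/3=h\lambda^2$. We evaluate $s$ when one drop per cell has fallen, $n=1/\lambda^2$. By (i), this is the time $\tau$ at which $\langle m\rangle=1/e$. It corresponds to the stage at which the fractal analysis begins in Ref. [3]. Equation (1) then gives
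$$s=2\pi\Big(\frac{3+2\varepsilon}{2+2\varepsilon}\Big)^2\Big(\frac{3X}{16\pi^2}\Big)^{2/3}.\tag{16}$$
The thickness, density and gravity do not appear, and only the viscosity ratio remains.

| Viscosity ratio $1/\varepsilon$ | 1 | 10 | $10^2$ | $10^3$ | $10^4$ |
|---|---|---|---|---|---|
| $X$ | 1.79 | 1.62 | 1.10 | 0.71 | 0.45 |
| $s$ | 1.03 | 1.30 | 1.07 | 0.80 | 0.59 |
| $D$ | 1.87 | 1.84 | 1.87 | 1.90 | 1.93 |

All these values lie within the measured $1.88\pm0.06$. By Eq. (10), the dimension from the mean correlation slope differs from them by less than 0.014. The model thus offers a reason why three coffee densities and a magnetic fluid gave nearly the same dimension [3]. It also places the scaling range between the drop size and the depth. The observed range was 0.1–1.2 cm for $H=3.5$ cm.

Here, let us compare the model with the Sierpinski carpet. In the carpet, each step adds a smaller scale. In the model, all scales between $b$ and $H$ develop together. The two rules can be distinguished from gray-level images. For the carpet, or any pattern cut out of a uniform film, the ratio in Eq. (7) is independent of $p$ and $q$. In contrast, Eq. (8) gives
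$$2-\alpha_{11}=\frac2{4e^{s/8}-3},\qquad2-\alpha_{\frac12\frac12}=1+\frac1{\sqrt3}\tan\Big(\frac\pi3-\frac{\sqrt3\,s}{16}\Big).\tag{17}$$
At $s=1.03$, these correlation dimensions are 1.29 and 1.78, whereas the carpet gives 1.89 for both. Substituting $s=8(2-D)$ makes Eq. (17) a test that does not rely on the estimate (16). Equation (9) also predicts that the log–log plot of $C(r)$ steepens toward $r\sim H$, since $\Phi$ is concave.

Exponents that change with time are known for random flows of this borderline smoothness, in the Hölder regularity of a Brownian flow on the circle [15] and the Sobolev regularity of a scalar in the incompressible critical Kraichnan model [16]. The quadratic $\Omega$ corresponds to a generalized Lyapunov exponent of the smooth potential flow in Ref. [7]. The new points here are that sinking drops generate a compressible flow of exactly this borderline type, and that its film correlations, including the binarized one, can be determined for drops of finite size.

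The model, however, is an idealization. It assumes creeping flow, a clean surface and drops that fall separately at independent sites. In the experiments, plumes start from dark regions, and the fractal accompanies a collective flow toward the center of the vessel [3, 4]. We do not describe that flow or its radial branches. The model also does not explain the reported constancy of $D$ in time. Under steady release, Eq. (6) decreases by about 0.1 per time $\tau$, and it becomes constant only when the release stops. Finally, the experiment has $L\approx4$, so the corrections to Eqs. (6) and (9) need not be small, and the closeness of the numerical agreement may be partly accidental.

In summary, we have obtained an annihilative rule from the Stokes drift of sinking drops and solved it. The dark area decreases exponentially with the number of drops, its dimension is $2-\pi nb^2/4$, and the gray-level and binarized correlations follow from Eq. (8). The fastest RT mode gives a dimension that is independent of density and agrees with the measured one without fitting. The gray-level exponents provide a direct test between this mechanism and the rule of the Sierpinski carpet.
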